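\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\wei}{\mathbf{w}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Coarse Separator Theorem\\ for Fat-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{fat minor} is a minor whose branch sets and connecting paths are kept far apart in the host graph. Bonnet, Le, Pilipczuk, and Pilipczuk proved that an $n$-vertex graph with no $d$-fat model of $H$ has a balanced separator covered by $\Oh(\|H\|^2\cdot n^{1/2+\eps})$ balls of radius $\Oh(d/\eps)$. We give a short, self-contained proof of their theorem, which also shows that $\Oh(|V(H)|\sqrt{n\log n})$ balls of radius $5d$ suffice. The proof analyzes one greedy procedure and needs no multicommodity flows, sparse partitions, or randomness. It allows arbitrary vertex weights, and it finds the separator or a $d$-fat model of $H$ in deterministic polynomial time.
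\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Coarse graph theory} looks at a graph through its shortest-path metric, and asks which theorems about minors survive when ``disjoint'' is strengthened to ``far apart''; see Georgakopoulos and Papasoglu~\cite{GP}. Its central notion is the following. For a positive integer $d$, a \emph{$d$-fat model} of a graph $H$ in a graph $G$ assigns a connected subgraph $B_f$ of $G$ to each $f\in V(H)\cup E(H)$ so that
\begin{itemize}
\item $B_u$ meets $B_e$ for each vertex $u$ and each edge $e$ incident to $u$; and
\item $B_f$ and $B_g$ are at distance at least $d$ in $G$ for every other pair of distinct $f,g$.
\end{itemize}
If there is no such model, then $G$ \emph{excludes $H$ as a $d$-fat minor}. Such graphs need not be uniformly quasi-isometric to $H$-minor-free graphs~\cite{DHIM}, so their properties cannot simply be imported from the classic theory. This paper concerns one such property, the existence of small separators.

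In a \emph{weighted graph} $G$ each vertex $v$ carries a weight $\wei(v)\geq 0$, and we write $\wei(X)$ for the sum of the weights in $X$. A set $S\subseteq V(G)$ is a \emph{balanced separator} if no component of $G-S$ has weight larger than $\wei(V(G))/2$. It is \emph{$(k,r)$-coverable} if it lies in the union of at most $k$ balls of radius $r$ in $G$.

Alon, Seymour, and Thomas~\cite{AST} proved that $n$-vertex graphs excluding a fixed minor have balanced separators of size $\Oh(\sqrt n)$. Bonnet, Le, Pilipczuk, and Pilipczuk~\cite{BLPP} conjectured that when a fixed fat minor is excluded, $\Oh(\sqrt n)$ balls of bounded radius are enough. They proved this up to a factor of $n^{\eps}$. Below, $\|H\|\coloneqq |V(H)|+|E(H)|$.

\begin{theorem}[\cite{BLPP}]\label{thm:blpp}
Let $H$ be a graph, $d$ a positive integer, and $\eps>0$. If an $n$-vertex weighted graph $G$ excludes $H$ as a $d$-fat minor, then $G$ has an $(\Oh(\|H\|^2\cdot n^{1/2+\eps}),\Oh(d/\eps))$-coverable balanced separator.

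Moreover, in any weighted graph, such a separator or a $d$-fat model of $H$ can be found in randomized polynomial time.
\end{theorem}

The proof in~\cite{BLPP} reduces to $d=3$ using~\cite{DHIM}, contracts the clusters of a sparse partition of Filtser~\cite{Filtser}, and applies the flow--cut theorem of Leighton and Rao~\cite{LR} to the quotient. It then samples a fat model from the flow, following Korhonen and Lokshtanov~\cite{KL}.

\paragraph*{Our results.}
We prove Theorem~\ref{thm:blpp} from first principles, with absolute constants in the $\Oh(\cdot)$ notation and with a deterministic algorithm. The same argument replaces $n^\eps$ by $\sqrt{\log n}$.

\begin{theorem}\label{thm:main}
Let $H$ be a graph on $h$ vertices and $d$ a positive integer. If a weighted graph $G$ on $n\geq 2$ vertices excludes $H$ as a $d$-fat minor, then $G$ has an $(\Oh(h\sqrt{n\log n}),5d)$-coverable balanced separator.

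Moreover, in any weighted graph, such a separator or a $d$-fat model of $H$ can be found in deterministic polynomial time.
\end{theorem}

This answers the question from~\cite{BLPP} of whether the factor $n^\eps$ can be made polylogarithmic. The closest earlier result is due to Filtser, Karol, Le, and Lehner~\cite{FKLL}, who obtain $\Oh(h\sqrt{n\log n})$ balls of radius $1$ under the stronger assumption that an $h$-vertex graph is excluded as an \emph{induced} minor.

\paragraph*{Our techniques.}
We follow the scheme of Alon, Seymour, and Thomas~\cite{AST}, in the form given to it by Plotkin, Rao, and Smith~\cite{PRS}. One keeps a model of a clique inside the separator and looks at the component $C$ that is still too heavy. If $C$ has large diameter, then a thin breadth-first layer of $C$ joins the separator. Otherwise a small tree in $C$ becomes a new branch set. A branch set that no longer borders $C$ is released.

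To make the model fat, we delete everything at distance less than $2d$ from the branch sets, and we link each new branch set to the old ones by paths of length $2d$. Such a link automatically stays away from all the other branch sets. We take this observation from Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak~\cite{DRSW}. The links must also stay away from each other, so we delete one ball around each of them.

The difficulty is that these balls may still border $C$ after their branch sets are released, so they pile up. The same problem occurs in~\cite{FKLL}, which also adapts~\cite{PRS} and spends one ball per link. There, the leftover ``ghost connectors'' are recycled by delicate bookkeeping. Our new step is to keep all these balls forever, and instead to \emph{pad} each new branch set to about $\sqrt{n\log n}$ vertices. The branch sets created during the process are pairwise disjoint, so there are only $\Oh(\sqrt n)$ of them. Each one leaves fewer than $h$ balls behind, which we can afford.

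\section{Preliminaries}\label{sec:prelims}

\paragraph*{Graphs.}
Graphs are finite, simple, and undirected. We write $\dist(\cdot,\cdot)$ for the distance between vertices, vertex sets, or subgraphs. It counts edges and is always measured in the whole graph $G$. The distance to the empty set is infinite. A nonempty set $X\subseteq V(G)$ is \emph{connected} if $G[X]$ is connected, and we identify components with their vertex sets.

A set $X\subseteq V(G)$ is \emph{heavy} if $\wei(X)>\wei(V(G))/2$. Any two heavy sets intersect. Hence if $S$ is not a balanced separator, then $G-S$ has exactly one heavy component.

\paragraph*{Fat minors.}
A $d$-fat model of $K_h$ contains a $d$-fat model of every $h$-vertex graph, so we only need to look for cliques. We recognize them by a variant of a construction from~\cite{DRSW}.

\begin{lemma}\label{lem:model}
Let $A_1,\ldots,A_h\subseteq V(G)$ be connected sets at pairwise distance at least $2d$. Suppose that for all $i<j$ we are given a vertex $x_{ij}\in A_j$ with $\dist(x_{ij},A_i)\leq 2d$, and that these $\binom h2$ vertices are at pairwise distance at least $5d$. Then $G$ has a $d$-fat model of $K_h$, computable in polynomial time.
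\end{lemma}
\begin{proof}
Let $B_i\coloneqq G[A_i]$, and let $B_{ij}$ be a shortest path from $x_{ij}$ to $A_i$. This path meets both $B_i$ and $B_j$, and it has length at most $2d$. So each of its vertices is within distance $d$ of $A_i\cup A_j$, which gives $\dist(B_{ij},B_k)\geq 2d-d=d$ for $k\notin\{i,j\}$. Each of its vertices is also within distance $2d$ of $x_{ij}$, so the paths for two different pairs are at distance at least $5d-2\cdot 2d=d$. Finally, $\dist(B_i,B_j)\geq 2d$ by assumption.
\end{proof}

\paragraph*{Ball growing.}
The second lemma is the standard ball-growing argument, used for separators in~\cite{PRS}.

\begin{lemma}\label{lem:grow}
Let $G$ be an $n$-vertex weighted graph, $C\subseteq V(G)$ a connected set, and $\ell$ a positive integer. In polynomial time one can either
\begin{enumerate}[label=(\arabic*)]
\item\label{it:diam} conclude that $G[C]$ has diameter at most $2\ell$; or
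\item\label{it:layer} find sets $L\subseteq R\subseteq C$, with $R\neq\emptyset$ and $|L|\leq \frac{\ln n}{\ell}|R|$, such that no heavy connected subset of $C\setminus L$ meets $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
If all balls of radius $\ell$ in the graph $G[C]$ are heavy, then every two of them intersect, and \ref{it:diam} holds. Otherwise, let $v$ be the center of one that is not heavy, and let $R_t$ be the ball of radius $t$ around $v$ in $G[C]$. The ratios $|R_t|/|R_{t-1}|$ for $t=1,\ldots,\ell$ have product at most $n$. So the index $t$ with the smallest ratio satisfies
\[|R_{t-1}|\geq n^{-1/\ell}\,|R_t|\geq \Big(1-\frac{\ln n}{\ell}\Big)|R_t|.\]
Take $R\coloneqq R_t$ and $L\coloneqq R_t\setminus R_{t-1}$. A connected subset of $C\setminus L$ that meets $R$ is contained in $R_{t-1}\subseteq R_\ell$, so it is not heavy.
\end{proof}

\section{Proof of Theorems~\ref{thm:blpp} and~\ref{thm:main}}\label{sec:proof}

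For a set $Z\subseteq V(G)$ and a family $\Aa$ of subsets of $V(G)$, let
\[S(Z,\Aa)\coloneqq\{\,v\in V(G)\ \mid\ \dist(v,Z)<5d,\ \text{ or }\ \dist(v,A)<2d\text{ for some }A\in\Aa\,\}.\]
Both theorems follow from the next statement by choosing $\ell$.

\begin{theorem}\label{thm:tech}
Given a weighted graph $G$ on $n\geq 2$ vertices and positive integers $h,d,\ell$, one can compute in deterministic polynomial time either
\begin{enumerate}[label=(\arabic*)]
\item\label{it:model} a $d$-fat model of $K_h$ in $G$; or
\item\label{it:sep} a set $Z$ of at most $\frac{2n\ln n}{\ell}+h$ vertices and a family $\Aa$ of fewer than $h$ connected sets, each of size at most $2h\ell$, such that $S(Z,\Aa)$ is a balanced separator of $G$.
\end{enumerate}
\end{theorem}

Let us first make the deduction. Put $h\coloneqq|V(H)|$. If $n=1$, or $h>\sqrt n$, or (for Theorem~\ref{thm:blpp}) $\eps>1$, then $V(G)$ itself is a suitable separator, covered by $n$ balls of radius $0$. Otherwise, fix a positive integer $r$ and apply Theorem~\ref{thm:tech} with $\ell\coloneqq\lceil\sqrt{rn\ln n}/h\rceil$. Outcome~\ref{it:model} gives a $d$-fat model of $H$.

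In outcome~\ref{it:sep}, each $A\in\Aa$ is covered by a walk with at most $4h\ell$ vertices that goes around a spanning tree of $G[A]$. Cutting this walk into pieces of at most $r$ vertices, we cover $A$ by $\lceil 4h\ell/r\rceil$ balls of radius $r-1$. Hence $S(Z,\Aa)$ is covered by at most
\begin{equation}\label{eq:count}
\frac{2n\ln n}{\ell}+h+h\Big(\frac{4h\ell}{r}+1\Big)\ \leq\ 6h\sqrt{\frac{n\ln n}{r}}+6h^2\qquad\text{balls of radius }5d+r-1.
\end{equation}
As $h^2\leq h\sqrt n$, the choice $r=1$ gives Theorem~\ref{thm:main}. As $\eps\ln n\leq n^{\eps}$, the choice $r=\lceil 1/\eps\rceil$ gives at most $12h\cdot n^{1/2+\eps}$ balls of radius at most $6d/\eps$, which proves Theorem~\ref{thm:blpp}.

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
We maintain a set $Z\subseteq V(G)$, which only grows, and a family $\Aa$ of \emph{branch sets}. Both start empty. While $|\Aa|<h$ and $S(Z,\Aa)$ is not a balanced separator, we perform a \emph{round}: we let $C$ be the heavy component of $G-S(Z,\Aa)$ and apply Lemma~\ref{lem:grow} to $C$.
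\begin{description}
\item[Cutting round.] If the lemma returns sets $L\subseteq R$, add $L$ to $Z$.
\item[Building round.] Otherwise $G[C]$ has diameter at most $2\ell$. Keeping $C$ fixed, do the following.
\begin{enumerate}[label=(\alph*)]
\item\label{st:ports} For each $A\in\Aa$ in turn, look for a vertex $x\in C$ with
\[\dist(x,A)\leq 2d\qquad\text{and}\qquad\dist(x,Z)\geq 5d.\]
If there is one, call it the \emph{port} for $A$ in this round and add it to $Z$ at once. If there is none, \emph{release} $A$, that is, remove it from $\Aa$.
\item Join an arbitrary vertex of $C$ to each of the at most $h-1$ new ports by a shortest path in $G[C]$. This gives a connected set of at most $1+2\ell(h-1)\leq 2h\ell$ vertices. Pad it, adding one adjacent vertex of $C$ at a time, to a connected set $R\subseteq C$ of size exactly $\min(2h\ell,|C|)$. Add $R$ to $\Aa$.
\end{enumerate}
\end{description}
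In either case the round defines a nonempty set $R\subseteq C$. We show that this set never returns to the heavy component, even though releasing a branch set may remove vertices from $S(Z,\Aa)$.

\begin{claim}\label{clm:shrink}
If a round with sets $C$ and $R$ is followed by a round with heavy component $C'$, then $C'\subseteq C\setminus R$.
\end{claim}
\begin{proof}
Let $S$ and $S'$ be the values of $S(Z,\Aa)$ at the start of the two rounds. Suppose that $C'\not\subseteq C$. Being heavy, $C$ and $C'$ intersect. Since $C'$ is connected, there are adjacent vertices $x\in C'\cap C$ and $y\in C'\setminus C$. Then $y\in S\setminus S'$. As $Z$ only grows, this means that $\dist(y,A)<2d$ for some branch set $A$ released in the first of the two rounds. Thus $x\in C$ and $\dist(x,A)\leq 2d$. Also, since $x\notin S'$, we had $\dist(x,Z)\geq 5d$ throughout that round. So $x$ could have served as the port for $A$, and $A$ would not have been released. This contradiction shows that $C'\subseteq C$.

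After a building round we have $R\subseteq S'$, so $C'$ avoids $R$. After a cutting round, $C'$ is a heavy connected subset of $C\setminus L$, so it avoids $R$ by Lemma~\ref{lem:grow}.
\end{proof}

By Claim~\ref{clm:shrink}, the sets $R$ of different rounds are pairwise disjoint. In particular there are at most $n$ rounds, and the procedure runs in polynomial time.

\begin{claim}\label{clm:size}
At the end, $|Z|\leq\frac{2n\ln n}{\ell}+h$.
\end{claim}
\begin{proof}
A cutting round adds at most $\frac{\ln n}{\ell}|R|$ vertices to $Z$, so these rounds add at most $\frac{n\ln n}{\ell}$ vertices in total. A building round has $|R|=2h\ell$ unless $R=C$, and in the latter case it is the last round by Claim~\ref{clm:shrink}. So there are at most $\frac{n}{2h\ell}+1$ building rounds, each adding fewer than $h$ ports. Together they add at most $\frac{n}{2\ell}+h\leq\frac{n\ln n}{\ell}+h$ vertices.
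\end{proof}

If the procedure stops with $|\Aa|<h$, then $S(Z,\Aa)$ is a balanced separator, and by Claim~\ref{clm:size} we have outcome~\ref{it:sep}.

Otherwise $|\Aa|=h$. List its members as $A_1,\ldots,A_h$ in the order of their creation. For $i<j$, the set $A_i$ belonged to $\Aa$ throughout the round that created $A_j$. Hence $A_j$, being a subset of the heavy component of that round, is at distance at least $2d$ from $A_i$. It also contains the port $x_{ij}$ chosen for $A_i$ in that round, and $\dist(x_{ij},A_i)\leq 2d$. Finally, each port was chosen in step~\ref{st:ports} at distance at least $5d$ from the current set $Z$, which contained all earlier ports. So Lemma~\ref{lem:model} applies and yields outcome~\ref{it:model}.
\end{proof}

\section{Conjectures}\label{sec:conj}

The conjecture of~\cite{BLPP} remains open by a factor of $\sqrt{\log n}$, which comes from Lemma~\ref{lem:grow} alone. This factor can be traded for radius: taking $r=\lceil\ln n\rceil$ in~\eqref{eq:count} gives $\Oh(h\sqrt n)$ balls of radius at most $5d+\ln n$. For ordinary $K_h$-minor-free graphs, separators of size $\Oh(h\sqrt n)$ were recently obtained by Lin~\cite{Lin} and by Conroy, Le, and Spalding-Jamieson~\cite{CLS}. This suggests the following quantitative form of the conjecture.

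\begin{conjecture}
Every $n$-vertex weighted graph that excludes $K_h$ as a $d$-fat minor has an $(\Oh(h\sqrt n),\Oh(d))$-coverable balanced separator.
\end{conjecture}

Alon, Seymour, and Thomas avoid the logarithm by extending an existing branch set until it reaches a small cut. In the fat setting, the extended set may come close to the other side of the cut by way of vertices deleted earlier. We do not know how to control this.

\end{document}
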